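\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Shortest tours through sequences of orthogonal polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for finding an $L_1$ shortest tour that visits a sequence of orthogonal polygons in order, where consecutive polygons are disjoint. For polygons with $n$ vertices in total it runs in $O(n^{3/2}\log^3 n)$ time, improving the previous bound of $\tilde O(n^{2-1/48})$. The exponent $3/2$ is optimal for combinatorial algorithms under the Boolean matrix multiplication conjecture, and no algorithm has an exponent below $4/3$ under the $3$-uniform hyperclique hypothesis. The same lower bounds hold for $L_1$ shortest paths among $n$ disjoint boxes in three dimensions.
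\end{abstract}

\section{Introduction}
Given a sequence of regions in the plane, a tour is a path that visits the regions in the given order. The problem of finding a shortest tour was studied by Dror et al.~\cite{dror} as a common generalization of the safari, zookeeper and watchman route problems. For $k$ convex polygons with $n$ vertices under the Euclidean metric, they obtained running times $\tilde O(nk)$ for disjoint polygons and $\tilde O(nk^2)$ for intersecting ones. Here $\tilde O$ hides polylogarithmic factors. For nonconvex polygons the Euclidean problem is NP-hard~\cite{dror}, even if they are disjoint~\cite{ahadi}.

For orthogonal polygons under the $L_1$ metric, convexity is not needed. Casel et al.~\cite{casel} solved this case in $\tilde O(n^2)$ time. Their main result concerns \emph{step-disjoint} sequences, in which each polygon is disjoint from the next one. For these they broke the quadratic bound with an $\tilde O(n^{2-1/48})$-time algorithm, and they reached $O(n\log n)$ time when the polygons are also ortho-convex. They proved a quadratic conditional lower bound for touring polytopes in three dimensions, and asked whether the planar problem has a superlinear one~\cite[Question~3]{casel}.

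A similar gap exists for rectangular obstacles. An $L_1$ shortest path among $n$ disjoint axis-aligned rectangles can be found in $O(n\log n)$ time~\cite{rezende}. Among $n$ disjoint boxes in $\mathbb R^3$ the best bound is $O(n^2\log n)$, by Choi and Yap~\cite{choi}. We know of no earlier evidence against a near-linear algorithm in three dimensions.

\subparagraph*{Our Result.}
We compute a shortest tour of a step-disjoint sequence of orthogonal polygons in $O(n^{3/2}\log^3 n)$ time. The polygons may have holes or several components.

We also answer the question of Casel et al.\ for orthogonal polygons. Let $\eps>0$. An $O(n^{3/2-\eps})$-time algorithm would find a minimum-weight triangle in an $N$-vertex graph in $O(N^{3-2\eps})$ time. An $O(n^{4/3-\eps})$-time algorithm would detect a $4$-clique in an $N$-vertex $3$-uniform hypergraph in $O(N^{4-3\eps})$ time. The first reduction settles the exponent of the step-disjoint problem for combinatorial algorithms, assuming the Boolean matrix multiplication conjecture. Both reductions also apply to shortest paths among boxes in $\mathbb R^3$.

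Our approach shares the idea of splitting by direction with the method of Kim, Seo, Ahn and Ahn~\cite{kim} for farthest-point Voronoi diagrams among rectangles. They split shortest paths by direction, build one map per direction, and glue the maps. Within a map, an ordering lemma shows that a new site takes over a single interval. Our maps for tours have a similar interval property.

Several ingredients are borrowed. Tables of boundary distances and their Monge structure go back to Fakcharoenphol and Rao~\cite{fr}. Das, Probst Gutenberg and Wulff-Nilsen~\cite{das} showed how to maintain such tables offline, and Section~\ref{sec:ds} is a self-contained version of their approach for our maps. Cutting along sparse layers is the shifting technique of Baker~\cite{baker}. The weighted grid in Section~\ref{sec:lower} adapts a construction of Abboud and Dahlgaard~\cite{ad}.

\subparagraph*{Outline.}
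We first show that some shortest tour splits at polygon vertices into parts that use only vertical edges or only horizontal edges. Parts of the first kind are described by a planar map of linear size. It has one gate for each vertical edge, and a gate is open for an interval of $y$-coordinates. Parts of the second kind are described by a symmetric map.

We decompose each map recursively into rectangular pieces. By the ordering lemmas, opening a gate changes only one interval in each row of the distance table of a piece. This lets us store the tables for all $y$-coordinates in $O(n^{3/2}\log^3 n)$ time.

Next we show that, inside a piece, a tour needs only the $y$-coordinates of the gates of that piece. This leaves $O(n^{3/2})$ candidate points in the two maps together, and one sweep over the sequence finds a shortest tour through them. The lower bounds come last.

\section{Preliminaries}
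An \emph{orthogonal polygon} is a compact region whose edges are axis-aligned, with every vertex incident to a vertical and a horizontal edge. Let $P_1,\ldots,P_k$, with $k\ge2$, be orthogonal polygons with $n$ vertices in total such that $P_t\cap P_{t+1}=\emptyset$ for all $t<k$. We write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and $|pq|$ for the $L_1$ distance. A \emph{tour} is a sequence $p_1,\ldots,p_k$ with $p_t\in P_t$. Its length is $\sum_{t<k}|p_tp_{t+1}|$. We fix a number $W$ larger than the length of some tour. We work on the real RAM and need no general position assumption.

A matrix $A$ is \emph{Monge} if $A(i,j)+A(i',j')\le A(i,j')+A(i',j)$ whenever $i<i'$ and $j<j'$. This property survives taking submatrices and adding a constant to a row or a column. The minima, or the maxima, of all rows or all columns of an $a\times b$ Monge matrix can be found with $O(a+b)$ entry lookups and $O(a+b)$ additional time~\cite{smawk}.

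\subsection{Two Directions of a Tour}
A point $p_t$ of a tour is a \emph{corner} if it is a vertex of $P_t$. It is a \emph{side point} if it lies in the relative interior of a vertical edge of $P_t$, and a \emph{base point} if it lies in the relative interior of a horizontal edge.

\begin{lemma}\label{lem:direction}
Some shortest tour has the following properties.
\begin{enumerate}
\item Every point is a corner, a side point or a base point.
\item A side point and a base point are never consecutive.
\item There is a corner. If the points before the first corner are side points, they share its $y$-coordinate. If they are base points, they share its $x$-coordinate. The same holds after the last corner.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving a point along an $L_1$ shortest path towards one of its neighbors does not lengthen a tour. The neighbors of $p_t$ lie outside $P_t$, so we can move each $p_t$ to the boundary of $P_t$. Among the shortest tours with property~1, take one with the most corners.

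Suppose that a side point $p$ on an edge $e$ and a base point $q$ on an edge $f$ are consecutive. Let $z=(x(p),y(q))$. Since $e\cap f=\emptyset$, one of the two edges misses $z$, say $e$. Moving $p$ towards $z$ moves it along a shortest path to $q$, and $p$ reaches an endpoint of $e$. This adds a corner, a contradiction.

For property~3, suppose that $p_1,\ldots,p_i$ are side points with a common $y$-coordinate and $i<k$. Then $p_{i+1}$ has this coordinate too, since otherwise a small vertical shift of $p_1,\ldots,p_i$ would shorten the tour. By property~2 this continues up to the first corner. If there were no corner, we could shift the whole tour vertically until one appears. The other cases are symmetric.
\end{proof}

Thus the corners cut this tour into parts, and all points of a part, including its ends, lie on vertical edges or all lie on horizontal edges.

\section{Horizontal and Vertical Maps}\label{sec:maps}
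We define the \emph{horizontal map}, which describes the parts on vertical edges. The \emph{vertical map} is obtained by exchanging $x$ and $y$, and everything in Sections~\ref{sec:maps} and~\ref{sec:ds} applies to it as well.

Draw $k+1$ horizontal segments one above another, each spanning an $x$-range that contains all polygons in its interior. These are the \emph{layers} $0,\ldots,k$. The space between layers $t-1$ and $t$ is \emph{gap} $t$. For every vertical edge $e$ of $P_t$, draw a vertical segment across gap $t$ at the $x$-coordinate of $e$, and call it the \emph{gate} $e$. Gates with equal $x$-coordinates are drawn slightly apart, and this displacement is ignored in all lengths. For a point $u$ on a layer, $\lambda(u)$ is the layer and $x(u)$ is the $x$-coordinate. Let $J(e)$ be the closed interval of $y$-coordinates of the edge $e$. The gate $e$ is \emph{open at height} $y$ if $y\in J(e)$.

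A \emph{route} moves along layers in either direction and goes upwards through gates. Its \emph{length} is its total change of $x$ on the layers $1,\ldots,k-1$. Movement on layers $0$ and $k$ is free, because a tour may start and end anywhere. Given a set of open gates, the \emph{cost} of a route is its length plus $W$ for each closed gate that it uses.

\subsection{Decomposing a map into pieces}
Let $h$ be the smallest integer with $4^h\ge n$. Let $T_0$ be the set of all gaps. For $i\ge0$, the set $T_i$ consists of the gaps in one residue class modulo $2^i$. It splits into two classes modulo $2^{i+1}$, and $T_{i+1}$ is one with no more gates than the other. Hence the gaps of $T_i$ hold at most $n/2^i$ gates, and they divide the map into groups of at most $2^i$ layers.

A \emph{piece} is a rectangle of the drawing, formed by consecutive layers clipped to an interval. A gate \emph{belongs to} a piece if both of its ends lie in the piece, and it \emph{touches} the piece if at least one does. The whole map is the \emph{root} piece, of level $h+1$. A piece without gates is a leaf. Any other piece $Q$, of level $i+1$, is divided into children of level $i$ in three steps.
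\begin{enumerate}
\item Cut $Q$ at the gaps of $T_i$. The gates of $Q$ in these gaps are its \emph{own gates}.
\item If a part is touched by $g$ gates, cut it by fewer than $g/4^i$ vertical lines into parts touched by at most $4^i$ gates each. The lines avoid the gates.
\item Cut each part at every gap in which it has no gate.
\end{enumerate}
By the third step, a piece has a gate in each gap between its layers. In particular, a leaf lies on a single layer. Pieces of level $0$ are leaves, so every gate is an own gate of exactly one piece.

The \emph{ports} of a piece are the points of its layers that lie on a vertical cut bounding it, and the ends in the piece of gates that do not belong to it. The left ends of layers $0$ and $k$ are also ports of the pieces containing them. All ports lie on the boundary of the rectangle, and a route can enter or leave a piece only at a port. Every port of $Q$ is a port of a child. Let $b(Q)$ be the total number of ports of the children of $Q$.

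\begin{lemma}\label{lem:size}
A piece of level $i$ has $O(4^i)$ gates and ports. Moreover,
\[\sum_Q 4^{\mathrm{level}(Q)}\,b(Q)=O(n^{3/2}),\]
where the sum is over all pieces that are not leaves.
\end{lemma}
\begin{proof}
The root has at most $n$ gates and two ports. Any other piece of level $i$ is touched by at most $4^i$ gates and has at most $2^i$ layers, which gives the first claim.

Now count the ports of all pieces of level $i$. At most $2n/2^i$ of them are ends of gates, since those gates lie in gaps of $T_i$. A gate touches at most two parts, so at most $2n/4^j$ vertical cuts are made to form level $j$. Each of them crosses at most $2^j$ layers and gives at most $2^{j+1}$ ports on every level $i\le j$. Level $i$ therefore has $O(n/2^i)$ ports. The sum is $\sum_{i\le h}4^{i+1}\cdot O(n/2^i)=O(n2^h)=O(n^{3/2})$.
\end{proof}

The decomposition is built in $O(n\log^2 n)$ time by sorting on each level.

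\subsection{The order of ports}
Fix a set of open gates. For points $u,v$ on the layers of a piece $Q$ with $\lambda(u)\le\lambda(v)$, let $D_Q(u,v)$ be the least cost of a route from $u$ to $v$ inside $Q$. It is finite because $Q$ has a gate in each of its gaps. The values for pairs of ports form the \emph{table} of $Q$.

A gap of $Q$ separates the ports into \emph{lower} and \emph{upper} ports. They lie on two disjoint arcs of the boundary of $Q$. We order the ports along each arc, starting from the left side of the gap.

\begin{lemma}\label{lem:monge}
For each gap of $Q$, the matrix of the values $D_Q(u,v)$, with $u$ a lower port and $v$ an upper port, is Monge.
\end{lemma}
\begin{proof}
Let $u<u'$ and $v<v'$. The four ports appear around $Q$ in the order $u,u',v',v$. Hence cheapest routes from $u$ to $v'$ and from $u'$ to $v$ meet. Exchanging their final portions gives routes from $u$ to $v$ and from $u'$ to $v'$ with the same total cost.
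\end{proof}

Now let $e$ be a closed gate of $Q$ with lower end $p$ and upper end $q$, and consider the gap of $e$. Put $a_Q(u)=D_Q(u,p)$ for lower ports and $c_Q(v)=D_Q(q,v)$ for upper ports. Opening $e$ replaces $D_Q(u,v)$ by
\[\min\{D_Q(u,v),\;a_Q(u)+c_Q(v)\}\]
for lower $u$ and upper $v$, and changes no other entry. The next lemma is our counterpart of the ordering lemma in~\cite{kim}.

\begin{lemma}\label{lem:interval}
For every lower port $u$, the upper ports $v$ with $a_Q(u)+c_Q(v)<D_Q(u,v)$ are consecutive.
\end{lemma}
\begin{proof}
We omit the subscript $Q$. Let $v_1<v_2<v_3$, and suppose that $v_1$ and $v_3$ satisfy the inequality. A cheapest route $\pi$ from $u$ to $v_2$ separates $v_1$ from $v_3$. So it meets a cheapest route from $q$ to one of them, say $v_1$, at a point $z$ of a layer. Then
\[a(u)+D(q,z)+D(z,v_1)=a(u)+c(v_1)<D(u,v_1)\le D(u,z)+D(z,v_1),\]
and thus $a(u)+D(q,z)<D(u,z)$. It follows that
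\[a(u)+c(v_2)\le a(u)+D(q,z)+D(z,v_2)<D(u,z)+D(z,v_2)=D(u,v_2).\qedhere\]
\end{proof}

\section{Data Structure for Distance Queries}\label{sec:ds}
The \emph{heights} of a piece $Q$ are the endpoints of the intervals $J(e)$ of its gates. We denote their set by $Y(Q)$. If $C$ is a child of $Q$, then $Y(C)\subseteq Y(Q)$. We write $D^y_C$ for the table of $C$ when exactly the gates open at height $y$ are open. Our goal is access to $D^y_C$ for every child $C$ of every piece $Q$ and every $y\in Y(Q)$. These tables are too large to be stored explicitly.

We keep a current table for every piece other than the root. For each port $u$, its row is stored as a partition of the ports, in boundary order, into intervals. An interval points either to an explicit initial table or to a pair of arrays $(a,c)$, meaning that its entries are $a(u)+c(v)$. The partition is kept in a balanced search tree that is made persistent by path copying. Looking up an entry and overwriting an interval both take $O(\log n)$ time. Old versions remain available.

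\subsection{Sweeping a piece}
\begin{lemma}\label{lem:online}
Let $C$ be a piece with $r$ ports. Suppose that labels $f(u)\in\mathbb R\cup\{\infty\}$ of its ports arrive layer by layer from the bottom. In $O(r\log^2 n)$ total time we can compute
\[\min\{f(u)+D_C(u,v):\lambda(u)<\lambda(v)\}\]
for every port $v$, each as soon as the labels below $v$ have arrived.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the layers of $C$ that contain ports. For a node of the tree, wait until all labels in its left subtree have arrived. Consider the matrix $f(u)+D_C(u,v)$, where $u$ is a port with a finite label in the left subtree and $v$ is a port in the right subtree. It is Monge by Lemma~\ref{lem:monge}, so we can find its column minima with a linear number of lookups. Every pair with $\lambda(u)<\lambda(v)$ occurs at exactly one node, and every port occurs at $O(\log n)$ nodes.
\end{proof}

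\begin{lemma}\label{lem:sweep}
Suppose that the tables of the children of $Q$ are available and that their ports have labels $f$. In $O(b(Q)\log^2 n)$ time we can compute $\min\{f(u)+D_Q(u,v):\lambda(u)\le\lambda(v)\}$ for every port $v$ of a child. The same holds with the direction of the routes reversed.
\end{lemma}
\begin{proof}
A route between two such ports consists of own gates of $Q$, moves between ports on one layer, and routes inside a child between ports on different layers. Process the layers that contain ports from bottom to top. On each layer, update the labels through the own gates arriving there, and then through the children by Lemma~\ref{lem:online}. Two scans of the layer, one in each direction, make its labels final. The reversed case is symmetric.
\end{proof}

\subsection{Handling an opening event}
\begin{lemma}\label{lem:open}
We can open a gate $e$ and update all tables in $O(\sum_Q b(Q)\log^2 n)$ time, where $Q$ ranges over the pieces to which $e$ belongs.
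\end{lemma}
\begin{proof}
Let $p$ and $q$ be the lower and upper ends of $e$. We treat the pieces from the smallest to the largest, omitting the root.

If $e$ is an own gate of $Q$, then $q$ is a port of a child. We obtain $c_Q$ from Lemma~\ref{lem:sweep} with the single finite label $f(q)=0$. Otherwise $e$ belongs to a child $C$. Every route from $q$ to a port of $Q$ contains a port of $C$, so we obtain $c_Q$ by using $c_C$ as the labels. The array $a_Q$ is computed symmetrically. None of these routes crosses the gap of $e$, so the state of $e$ does not affect them.

By Lemma~\ref{lem:monge}, the matrix $D_Q(u,v)-c_Q(v)$ of lower and upper ports is Monge. We compute its row maxima. If the maximum in row $u$ is at most $a_Q(u)$, the row does not change. Otherwise the position of the maximum lies in the interval of Lemma~\ref{lem:interval}, and two binary searches find the ends of the interval. We overwrite it with a pointer to $(a_Q,c_Q)$. This takes $O(\log^2 n)$ time per port of $Q$, and $Q$ has at most $b(Q)$ ports.
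\end{proof}

\subsection{Constructing the data structure}
Initially all gates are closed. We compute the initial tables bottom-up, applying Lemma~\ref{lem:sweep} once for each port of each piece. By Lemma~\ref{lem:size} this takes $O(n^{3/2}\log^2 n)$ time.

Build a segment tree on the sorted heights of the root, and store each gate $e$ at the $O(\log n)$ nodes that represent $J(e)$. Traverse the tree depth-first. On entering a node, open the gates stored there. On leaving it, return to the previous versions of the tables. At the leaf of height $y$, exactly the gates open at $y$ are open. At that moment we record the current table of every child of every piece $Q$ with $y\in Y(Q)$.

Each gate is opened $O(\log n)$ times. By Lemmas~\ref{lem:size} and~\ref{lem:open}, the total time is $O(n^{3/2}\log^3 n)$.

\begin{theorem}\label{thm:ds}
In $O(n^{3/2}\log^3 n)$ time we can build a data structure that returns any entry of $D^y_C$ in $O(\log n)$ time, for every piece $Q$, child $C$ of $Q$, and height $y\in Y(Q)$.
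\end{theorem}

\section{Computing a Shortest Tour}
We reduce the problem to a shortest path in a network. A \emph{node} is a point of the plane together with a \emph{stage} $t\in\{0,\ldots,k\}$. It represents being at that point after visiting $P_1,\ldots,P_t$. For a point $u$ on a layer and a number $y$, let $[u,y]$ denote the point $(x(u),y)$ at stage $\lambda(u)$.

For every piece $Q$ of the horizontal map, we create the nodes $[u,y]$ with $u$ a port of a child of $Q$ and $y\in Y(Q)$. The vertical map contributes nodes in the same way, and equal nodes are identified. By Lemma~\ref{lem:size}, there are $O(n^{3/2})$ nodes, even when counted with multiplicity. There are three types of arcs.
\begin{enumerate}
\item Any two nodes of one stage are joined in both directions. The weight is their $L_1$ distance, except that it is $0$ at stages $0$ and $k$.
\item For an own gate of $Q$ from $p$ to $q$ that is open at a height $y\in Y(Q)$, there is an arc of weight $0$ from $[p,y]$ to $[q,y]$.
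\item For a child $C$ of $Q$, a height $y\in Y(Q)$, and ports $u,v$ of $C$ with $\lambda(u)<\lambda(v)$, there is an arc of weight $D^y_C(u,v)$ from $[u,y]$ to $[v,y]$.
\end{enumerate}
Arcs of the last two types are defined for both maps.

\subsection{Walks inside a piece}
A \emph{walk} is a route together with a height that varies continuously along the layers and stays at a value in $J(e)$ while the route crosses a gate $e$. Its cost is the length of the route plus the total change of height. A pair $(u,y)$ is an \emph{anchor} of $Q$ if
\begin{itemize}
\item $u$ is a port of $Q$ and $y\in Y(Q)$, or
\item $u$ is an end of a gate $e$ of $Q$ and $y$ is an endpoint of $J(e)$.
\end{itemize}
In both cases $[u,y]$ is a node. In the second case it is created by the piece that owns $e$.

\begin{lemma}\label{lem:walk}
Let $\omega$ be a walk inside a piece $Q$ from an anchor $(u,y)$ to an anchor $(v,y')$. The network has a path from $[u,y]$ to $[v,y']$ whose weight is at most the cost of $\omega$.
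\end{lemma}
\begin{proof}
We use induction on the level. A leaf has no anchors. So assume that $Q$ has children.

First we make $\omega$ lazy. Just before each gate $e$, the height moves to the nearest point of $J(e)$. At the end it moves to $y'$, and otherwise it stays constant. This does not increase the cost. Indeed, by induction over the gates, the change made so far by the lazy height, plus its distance to the original height, is at most the change made so far by the original height. The lazy height rests only at values in $Y(Q)$.

Cut $\omega$ at the own gates of $Q$ and at the vertical cuts between children. The own gates are crossed by arcs of type~2. Each remaining portion lies in a child $C$. Each of its ends is a port of $C$ with a height in $Y(Q)$, or an end of $\omega$ that is an anchor of $C$ of the second kind. Let the portion lead from $(u_1,y_1)$ to $(u_2,y_2)$. If it lies on one layer, an arc of type~1 replaces it. Otherwise there are two cases.

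Suppose that its height never takes a value in $Y(C)$. Then both ends are ports of $C$, and every gate it crosses is open at height $y_1$. We use the arc of type~3 from $[u_1,y_1]$ to $[u_2,y_1]$, followed by an arc of type~1 to $[u_2,y_2]$.

Otherwise, let $z_1$ and $z_2$ be the first and last values of $Y(C)$ that the height takes. A gate crossed before the height reaches $z_1$ is also open at $z_1$, because its interval is closed and has its endpoints in $Y(C)$. We may therefore change the height from $y_1$ to $z_1$ at $u_1$, and keep it until the original walk first reaches $z_1$. Symmetrically, we may keep the height $z_2$ from its last occurrence until $u_2$. The cost does not increase. The pairs $(u_1,z_1)$ and $(u_2,z_2)$ are anchors of $C$; note that $z_i=y_i$ if $(u_i,y_i)$ is an anchor of the second kind. Induction gives a path between them, and arcs of type~1 account for the two changes of height.
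\end{proof}

\subsection{Gluing the two maps}
\begin{lemma}\label{lem:glue}
The least weight of a path from stage $0$ to stage $k$ equals the length of a shortest tour.
\end{lemma}
\begin{proof}
Take the tour of Lemma~\ref{lem:direction}. A corner $p_t$ is an endpoint of a vertical edge and of a horizontal edge. So it is a node at stages $t-1$ and $t$ in both maps, and an arc of type~2 joins these two nodes.

Consider the part between consecutive corners $p_i$ and $p_j$, and suppose that its points lie on vertical edges. It defines a walk in the horizontal map from the upper end of the gate of $p_i$, at height $y(p_i)$, to the lower end of the gate of $p_j$, at height $y(p_j)$. The cost of the walk is the length of the part, and its ends are anchors of the root. By Lemma~\ref{lem:walk}, the network has a path of at most this weight from $p_i$ at stage $i$ to $p_j$ at stage $j-1$. A part on horizontal edges is treated in the vertical map.

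By property~3, the part before the first corner is a walk at constant height in one of the maps, and that height is a height of the root. We extend it at no cost to the left end of layer $0$, which is a port of the root, and apply Lemma~\ref{lem:walk} again. The part after the last corner is symmetric. Concatenation gives a path from stage $0$ to stage $k$ whose weight is at most the length of the tour, and hence less than $W$.

Conversely, take a path of weight less than $W$. Each of its arcs of type~3 expands to a route that uses only open gates. The result is a curve in the plane that lies on an edge of $P_t$ when it passes from stage $t-1$ to stage $t$. Its length between the visits to $P_1$ and $P_k$ is at most the weight of the path.
\end{proof}

\subsection{Sweeping the stages}
We give all nodes of stage $0$ the label $0$, and compute the distances from stage $0$ in order of stage. Arcs of type~2 are relaxed directly. For every child $C$ of a piece $Q$ and every $y\in Y(Q)$, we run one instance of Lemma~\ref{lem:online} on $D_C^y$ to relax the arcs of type~3. By Lemma~\ref{lem:size} and Theorem~\ref{thm:ds}, all instances together take $O(n^{3/2}\log^2 n)$ time.

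Once the arcs entering a stage are relaxed, we replace each label $f(q)$ of that stage by $\min_p\{f(p)+|pq|\}$. For the nodes $p$ to the lower left of $q$, this is $x(q)+y(q)$ plus the minimum of $f(p)-x(p)-y(p)$. A sweep in $x$ with a tree of prefix minima in $y$ finds these values, and the other three quadrants are symmetric. A stage with $m$ nodes takes $O(m\log m)$ time.

The answer is the smallest label at stage $k$. To report the tour, we follow predecessor pointers and expand each arc of type~3 by dynamic programming over the gaps that it spans. Different arcs of the path span different gaps, so this takes $O(n\log n)$ time.

\begin{theorem}\label{thm:main}
A shortest $L_1$ tour of a step-disjoint sequence of orthogonal polygons with $n$ vertices in total can be computed deterministically in $O(n^{3/2}\log^3 n)$ time.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}
Both lower bounds come from one problem, which we call \emph{table minimization}. Write $[N]=\{1,\ldots,N\}$. The input consists of positive integers $G,L,M,K$, integer offsets $\alpha_g,\beta_g\in\{0,\ldots,K-L\}$ for $g\in[G]$, and four tables with entries in $\{0,\ldots,U\}$. The task is to compute
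\[
\mu=\min_{g\in[G],\,c\in[L],\,d\in[M]}
\bigl(A_0(g,c)+A_1(g,d)+A_2(\alpha_g+c,d)+A_3(\beta_g+c,d)\bigr).
\]
The size of the instance is $\sigma=GL+GM+KM$.

\subsection{A grid with changing weights}
Consider a grid with columns $0,\ldots,M+1$. Its rows, from top to bottom, are the upper rows $1,\ldots,K$ and then the lower rows $K,\ldots,1$. Arcs go right and down. A path from the top-left to the bottom-right vertex has $q=2K+M$ arcs.

We call a pair $(g,c)$ a \emph{lane}, and define weights for each lane. Put $\kappa=\alpha_g+c$, $\kappa'=\beta_g+c$, $\Omega=2U+1$, and $A_2(i,0)=A_3(i,M+1)=0$. For $j\in[M]$, the weights are as follows.
\begin{itemize}
\item The arc into column $j$ in upper row $i$ has weight $\Omega i+A_2(i,j)-A_2(i,j-1)$.
\item The arc out of column $j$ in lower row $i$ has weight $\Omega i+A_3(i,j)-A_3(i,j+1)$.
\item The arc of column $j$ between the two halves has weight $A_1(g,j)+\Omega\bigl((\beta_g-\alpha_g)j+KM\bigr)$. All other downward arcs have weight $0$.
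\end{itemize}
We then make two changes. The arc out of column $0$ in upper row $\kappa$ gets the additional weight $A_0(g,c)+\Omega(K-\kappa')(M+1)$. All other arcs out of column $0$, and all arcs into column $M+1$ except the one in lower row $\kappa'$, are \emph{blocked}: their weight is set to $\Omega K(2M+1)+4U+1$.

All weights are nonnegative integers. If the lanes are listed lexicographically, weights change $O(GL+GM)$ times in total along the list.

\begin{lemma}\label{lem:grid}
The least weight of a path from the top-left to the bottom-right vertex, over all lanes, is $\Omega K(2M+1)+\mu$.
\end{lemma}
\begin{proof}
A path without blocked arcs leaves column $0$ in upper row $\kappa$, changes halves in some column $d\in[M]$, and enters column $M+1$ in lower row $\kappa'$. Its rightward arcs lie in upper rows $i\ge\kappa$ and lower rows $i\ge\kappa'$. Since $\Omega>2U$, the weights of the first two kinds increase with $i$ in each column. So for fixed $d$ it is best to use only the rows $\kappa$ and $\kappa'$ for moving right. The table entries telescope to the expression in the definition of $\mu$. The coefficient of $\Omega$ is
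\[
\kappa d+\kappa'(M+1-d)+(\beta_g-\alpha_g)d+KM+(K-\kappa')(M+1)=K(2M+1).
\]
A path with a blocked arc is heavier than any of these paths.
\end{proof}

We next encode the grid on a line. Let $w_{\max}$ be the largest weight in any lane, and put $S=2q(w_{\max}+1)+1$. Number the rows $0,\ldots,2K-1$ from the top. The vertex in row $r$ and column $j$ lies on \emph{diagonal} $r+j$ and gets the coordinate $2S(j-r)$. An arc $e$ gets the midpoint $m(e)$ of the coordinates of its ends.

The \emph{track} of a lane is a sequence of $4q+1$ finite sets of integers. It begins with $\{0\}$. For each diagonal $\tau=0,\ldots,q-1$, it continues with four sets:
\begin{enumerate}
\item the numbers $m(e)$ for the arcs $e$ leaving diagonal $\tau$;
\item the numbers $m(e)+w(e)+1$ for these arcs, where $w(e)$ is the weight in the lane;
\item the first of these sets again;
\item the coordinates of the vertices on diagonal $\tau+1$.
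\end{enumerate}
The \emph{cost} of a track is the least distance traveled on the line while visiting its sets in order. Let $Z$ be the least cost of the track of any lane, and put $H=2S(q+1)$.

\begin{lemma}\label{lem:track}
We have $Z=2Sq+2q+2\bigl(\Omega K(2M+1)+\mu\bigr)$ and $Z+1<H$.
\end{lemma}
\begin{proof}
Following a grid path of weight $w$ costs $2Sq+2q+2w<2Sq+S$. The coordinates on a diagonal differ by multiples of $4S$. Hence a step between a vertex and a midpoint costs $S$ if they are incident, and at least $3S$ otherwise. A step to or from a set of the second kind costs at least $S$ if it changes the arc. So any other way of visiting the sets costs at least $2Sq+S$. Now apply Lemma~\ref{lem:grid}.
\end{proof}

Repeat the last lane until the number of lanes is a power of two, $m=2^a\ge2$. Place lane $\ell\in[m]$ at height $y_\ell=(2\ell-1-m)H$, and call the open interval $(y_\ell-H,y_\ell+H)$ its \emph{zone}.

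\subsection{Touring polygons}
\begin{lemma}\label{lem:tour}
Table minimization reduces in $O(\sigma)$ time to finding the length of a shortest tour of step-disjoint simple orthogonal polygons with $O(\sigma)$ vertices.
\end{lemma}
\begin{proof}
For each element of each set of the track, draw a \emph{tooth} from height $-mH$ to height $mH$. In each zone, the tooth is vertical and its $x$-coordinate is the value of the element in that lane. Where the value changes, it has a horizontal jog on the boundary between two zones. Teeth of the same set, and teeth of consecutive sets, are disjoint.

Extend the teeth of each set to a horizontal spine, at height $(m+1)H$ or $-(m+1)H$ alternately along the sequence. Each set becomes a tree, and consecutive trees are disjoint. At the front of the sequence add one more tree. It consists of the segments from $(-H-1,y_\ell)$ to $(-1,y_\ell)$ for all $\ell$, joined by a vertical spine at $x=-H-1$. The trees have $O(\sigma)$ segments in total.

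Starting at $(-1,y_\ell)$ and staying at this height gives a tour of the trees of length $Z+1<H$ for the best lane. Conversely, a tour shorter than $H$ cannot start on the vertical spine. It starts at some height $y_\ell$ with $x\le-1$ and stays in the zone of lane $\ell$. It thus visits the track of that lane and has length at least $Z+1$.

Let $k$ be the number of trees, and replace each by its Minkowski sum with the square $[-\eta,\eta]^2$, where $\eta=1/(8k)$. The trees have integer coordinates, so this gives step-disjoint simple polygons. The optimum decreases by at most $4\eta k<1$. Rounding it up gives $Z+1$, and hence $\mu$.
\end{proof}

\subsection{Boxes in three dimensions}
\begin{lemma}\label{lem:boxes}
Table minimization reduces in $O(\sigma)$ time to finding the length of an $L_1$ shortest path between two points among $O(\sigma)$ open axis-aligned boxes in $\mathbb R^3$ with disjoint closures.
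\end{lemma}
\begin{proof}
Let $B_0=\{0\}$. For $j\in[a]$, let $B_j$ be the set of odd multiples of $2^{a-j}H$ in $(-mH,mH)$. Then $B_a$ is the set of lane heights. The distance between $B_{j-1}$ and $B_j$ is $2^{a-j}H$, and it is attained from every element of $B_j$. These distances sum to $(m-1)H$. Put $F=2mH$.

We stack \emph{floors} in the $z$-direction. From the bottom, there is one floor for each of $B_1,\ldots,B_a$, one for each set of the track, and one for each of $B_a,\ldots,B_1$. A floor is a collection of open rectangles in the $xy$-plane.
\begin{itemize}
\item The floor of $B_j$ has the rectangle $(-F,F)\times I$ for each component $I$ of $(-F,F)\setminus B_j$.
\item For a set of the track, consider each of the open intervals into which its elements divide $(-F,F)$. For every maximal run of lanes in which this interval is unchanged, take its product with the open interval spanned by the zones of the run.
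\end{itemize}
There are $O(\sigma)$ rectangles. We turn each into a box by giving it its own $z$-interval, with gaps between the intervals and with the floors in the stated order. The source is the origin, below all boxes. The target is $(x^*,0,z^*)$, above all boxes, where $x^*$ is the only element of the last set of the track.

There is a path of length $z^*+2(m-1)H+Z$. It follows the sets $B_j$ to the best lane, follows the track of that lane, and returns to $y=0$. It moves horizontally only between floors.

Conversely, consider a path shorter than $z^*+2(m-1)H+H$. Its horizontal length is less than $F$, so its projection stays in $(-F,F)^2$. For each floor, consider the portion between the first arrival at its bottom and the first arrival at its top. During this portion the projection cannot stay in a single rectangle of the floor, since the path would enter the corresponding box. Hence the $y$-coordinate visits $B_1,\ldots,B_a$ and later $B_a,\ldots,B_1$. Reaching the first visit to $B_a$ and returning from the second requires a change of at least $2(m-1)H$ in $y$. So $y$ changes by less than $H$ between these two visits, and it stays in one zone. The same argument now shows that the $x$-coordinate visits the sets of the track of that lane in order. The path therefore has length at least $z^*+2(m-1)H+Z$.
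\end{proof}

After scaling, the coordinates in both constructions are integers bounded by a polynomial in $\sigma$ and $U$.

\begin{theorem}\label{thm:lower}
Suppose that one of the following problems can be solved in $O(n^\gamma)$ time, where $\gamma\ge1$: $L_1$ touring of step-disjoint simple orthogonal polygons with $n$ vertices, or $L_1$ shortest paths among $n$ disjoint axis-aligned boxes in $\mathbb R^3$. Then the minimum weight of a triangle in an $N$-vertex graph with polynomially bounded integer weights can be found in $O(N^{2\gamma})$ time, and a $4$-clique in an $N$-vertex $3$-uniform hypergraph can be detected in $O(N^{3\gamma})$ time.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:tour} and~\ref{lem:boxes}, table minimization takes $O(\sigma^\gamma)$ time.

For triangles, take $G=L=M=K=N$ and $\alpha_g=\beta_g=0$. Let $A_0$, $A_1$ and $A_2$ be the weight matrix, shifted to be nonnegative and with a large entry for each missing edge or loop. Let $A_3=0$. Then $\sigma=O(N^2)$, and $\mu$ gives the minimum weight of a triangle.

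For hypergraphs, take $G=K=N^2$ and $L=M=N$, and identify $g$ with a pair $(i,j)$ of vertices. Put $\alpha_g=(i-1)N$ and $\beta_g=(j-1)N$. The four tables are then indexed by the triples $(i,j,c)$, $(i,j,d)$, $(i,c,d)$ and $(j,c,d)$. Set an entry to $0$ if its triple is a hyperedge, and to $1$ otherwise. Then $\sigma=O(N^3)$, and $\mu=0$ if and only if there is a $4$-clique.
\end{proof}

The Boolean matrix multiplication conjecture is equivalent to the statement that no combinatorial algorithm detects a triangle in $O(N^{3-\eps})$ time for any $\eps>0$~\cite{vww}. The $3$-uniform hyperclique hypothesis~\cite{lvw} rules out $O(N^{4-\eps})$ time for the second problem of Theorem~\ref{thm:lower}, for all algorithms. Our reductions are combinatorial.

\begin{corollary}
Let $\eps>0$. Neither geometric problem of Theorem~\ref{thm:lower} has a combinatorial $O(n^{3/2-\eps})$-time algorithm under the Boolean matrix multiplication conjecture. Neither has any $O(n^{4/3-\eps})$-time algorithm under the $3$-uniform hyperclique hypothesis.
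\end{corollary}

\section{Concluding Remarks}
For combinatorial algorithms, and under the conjecture above, the exponent of step-disjoint touring is exactly $3/2$. For unrestricted algorithms our bounds leave it between $4/3$ and $3/2$. The reduction from minimum-weight triangles does not close this gap, because Alman and Vassilevska Williams~\cite{alman} have recently given a truly subcubic algorithm for all-pairs shortest paths.

We do not obtain a subquadratic algorithm for overlapping consecutive polygons, or for boxes in three dimensions. In both settings a path can change direction at any of quadratically many crossings of edges, so Lemma~\ref{lem:direction} fails and the two maps no longer meet only at vertices. Closing the gap between our lower bounds and $\tilde O(n^2)$ for these problems remains open.

\end{document}
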